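\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\bbe{\mathbb E}
\def\bbr{\mathbb R}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Riesz Transforms of Symmetric $\alpha$-Stable Semigroups:
a First Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Arras and Houdr\'e on the $L^p$-boundedness,
$p\in(1,+\infty)$, of the fractional Riesz transforms of a non-degenerate symmetric
$\alpha$-stable law on $\bbr^d$, $\alpha\in(1,2)$. Differentiating the first absolute
moment of one stable random variable exhibits the critical operator as an average of
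modulated Hilbert transforms, and the estimate then follows from the theorem of M.~Riesz.
The argument covers the homogeneous and inhomogeneous transforms at once. Its constant is
explicit, does not depend on the order of the potential, and is optimal in dimension one
at the critical order. The dimension-free estimates are recovered as well, for every $p$
in the rotationally invariant case.
\end{abstract}

\section{Introduction}
\noindent
Many estimates for Riesz transforms are obtained by reduction to the Hilbert transform,
an idea which goes back to the method of rotations of Calder\'on and Zygmund \cite{CZ56}.
Stein's dimension-free inequality \cite{St83} was reproved in this way by Duoandikoetxea
and Rubio de Francia \cite{DRF85} and, with Gaussian averages, by Pisier \cite{P88}. The
same method led Iwaniec and Martin \cite{IM96} to the exact norm of the scalar transforms.
For jump processes, related multipliers have been studied through martingales \cite{BB07}
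and through cocycles \cite{JMP18}. In \cite{AH20}, Arras and Houdr\'e considered the
generator $\mathcal A_\alpha$ of an arbitrary non-degenerate symmetric $\alpha$-stable
semigroup, $\alpha\in(1,2)$, together with a fractional gradient $D^{\alpha-1}$. Their
principal result, \cite[Theorem 3.2]{AH20}, states that, for all $p\in(1,+\infty)$ and all
$r\geq r_{\min}(\alpha):=2(\alpha-1)/\alpha$,
\begin{align}\label{eq:AH}
\big\|\,\|D^{\alpha-1}\circ(E-\mathcal A_\alpha)^{-\frac r2}(f)\|\,\big\|_{p}
\leq C_{\alpha,p,r}\left(\int_{\bbr^d}\|y\|\,\mu_\alpha(dy)\right)\|f\|_{p}.
\end{align}
Here $E$ is the identity, $\mu_\alpha$ is the stable law, and $C_{\alpha,p,r}$, recalled
in \eqref{eq:AHconstant}, is explicit up to a numerical factor. The Riesz transform
estimates of \cite{AH20} have since been applied to anisotropic fractional Sobolev spaces
in \cite{AH25}.

The purpose of this note is to give a simpler proof of \eqref{eq:AH}. The only earlier
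proof known to us is the original one. It establishes a Bismut-type formula, integrates it
in time (with a truncation at the critical order), transfers the problem to a damped
kernel on the line, estimates the resulting oscillatory integral and its derivative, and
applies the H\"ormander--Mihlin theorem. The homogeneous transform is treated there
separately, by a double truncation. None of these steps is needed below.

Let us explain the strategy. Write $e^{-\psi_\alpha}$ for the characteristic function of
$\mu_\alpha$. At the critical order, the symbol to be handled is
$i\nabla\psi_\alpha/(1+\psi_\alpha)^{1-1/\alpha}$, which in general is too rough for the
multiplier theorems on $\bbr^d$. However, it is $i\alpha$ times the gradient of
$(1+\psi_\alpha)^{1/\alpha}$, and this last function is a first absolute moment. Indeed,
if $X_\alpha$ has law $\mu_\alpha$ and $Y_\alpha$ is an independent standard symmetric
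$\alpha$-stable variable, then
\begin{align*}
\bbe\,|\langle\xi;X_\alpha\rangle+Y_\alpha|=(1+\psi_\alpha(\xi))^{\frac1\alpha}\,\bbe|Y_\alpha| .
\end{align*}
The gradient of the left-hand side is
$\bbe[X_\alpha\sign(\langle\xi;X_\alpha\rangle+Y_\alpha)]$, and the sign of an affine
function is, up to a factor $i$, the symbol of a modulated Hilbert transform. Minkowski's
inequality then finishes the proof. The term $E$ in $E-\mathcal A_\alpha$, which damps the
kernel in \cite{AH20}, thus becomes a random shift of the frequency, and such a shift does
not affect $L^p$-norms.

The note is organized as follows. Section~\ref{sec:prelim} fixes the notation and proves
the identity just described (Proposition~\ref{prop:symbol}). Section~\ref{sec:CC} deduces
the main result, Theorem~\ref{thm:main}, which contains \eqref{eq:AH}, and then the
Euclidean corollaries of \cite{AH20}. Section~\ref{sec:SC}, included for completeness,
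records the Ornstein--Uhlenbeck estimate of \cite{AH20}. The Appendix computes
$\bbe|Y_\alpha|$ and compares the constants. The proof of \eqref{eq:AH} consists of
Proposition~\ref{prop:symbol}, Lemma~\ref{lem:hilbert} and Theorem~\ref{thm:main}, and it
uses no result of \cite{AH20}.

The ingredients are classical. The moment formula is the one behind the isometric embedding
of $L^\alpha$ into $L^1$ (see \cite{BDK66}, and \cite{Mo07} for its geometric meaning), and
its derivative is an instance of the moment formula for the covariation in
\cite[Section 2.7]{ST94}. Averaging directional Hilbert transforms against $\mu_\alpha$ is
the idea of \cite{AH20}, which follows \cite{P88}; in particular, the homogeneous case of
Proposition~\ref{prop:symbol} is equivalent to \cite[Lemma 5.3]{AH20}. Modulated Hilbert
transforms are averaged in the usual treatment of multipliers of bounded variation
\cite[Chapter 3]{D01}, and adding a variable is a familiar way of making a symbol
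homogeneous. Our contribution is the observation that, with the extra stable variable
$Y_\alpha$, a single differentiation yields the whole theorem.

\section{Notations and Preliminaries}\label{sec:prelim}
\noindent
We write $\|\cdot\|$ and $\langle\,;\rangle$ for the Euclidean norm and inner product, and
$\|\cdot\|_p$ for the norm of $L^p(\bbr^d,dx)$. Functions are complex-valued unless stated
otherwise. The operator with symbol $m$ acts on the Schwartz space $\mathcal S(\bbr^d)$ by
\begin{align*}
f\longmapsto\frac1{(2\pi)^d}\int_{\bbr^d}m(\xi)\mathcal F(f)(\xi)e^{i\langle\xi;\cdot\rangle}d\xi,
\qquad \mathcal F(f)(\xi)=\int_{\bbr^d}f(x)e^{-i\langle\xi;x\rangle}dx.
\end{align*}
All estimates are proved on $\mathcal S(\bbr^d)$, and the operators are then extended to
$L^p$ by density.

Fix $\alpha\in(1,2)$. Let $\nu_\alpha$ be a symmetric $\alpha$-stable L\'evy measure, that
is, $\nu_\alpha(du)=\rho^{-1-\alpha}d\rho\,\sigma(dy)$ in the polar coordinates $u=\rho y$,
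with $\sigma$ a finite symmetric measure on the unit sphere. Set
\begin{align*}
\psi_\alpha(\xi):=\int_{\bbr^d}\big(1-\cos\langle u;\xi\rangle\big)\,\nu_\alpha(du),
\qquad\text{so that}\qquad \psi_\alpha(t\xi)=|t|^\alpha\psi_\alpha(\xi),\quad t\in\bbr.
\end{align*}
Non-degeneracy, which is assumed throughout, means that $\psi_\alpha(\xi)>0$ for
$\xi\neq0$. Let $\mu_\alpha$ be the law with characteristic function $e^{-\psi_\alpha}$.
Let $X_\alpha\sim\mu_\alpha$, and let $Y_\alpha$ be a real random variable, independent of
$X_\alpha$, with $\bbe e^{itY_\alpha}=e^{-|t|^\alpha}$. The variable $Y_\alpha$ has a
density, and $\bbe|Y_\alpha|^q<+\infty$ for $0<q<\alpha$. Each coordinate of $X_\alpha$ is
distributed as a multiple of $Y_\alpha$, so $\bbe\|X_\alpha\|<+\infty$. Put
\begin{align}\label{eq:kappa}
\kappa_\alpha:=\frac{\alpha}{\bbe|Y_\alpha|}=\frac{\alpha\pi}{2\,\Gamma(1-\frac1\alpha)},
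\end{align}
where the value comes from Lemma~\ref{lem:mean}.

The fractional gradient is
\begin{align*}
D^{\alpha-1}(f)(x):=\int_{\bbr^d}\big(f(x+u)-f(x)\big)\,u\,\nu_\alpha(du).
\end{align*}
Since $\nu_\alpha$ is symmetric, this is also the operator denoted by
$\mathbf D^{\alpha-1}$ in \cite{AH20}. As $\min(\|u\|,\|u\|^2)$ is $\nu_\alpha$-integrable,
$\psi_\alpha$ is of class $\mathcal C^1$, and the symbol of $D^{\alpha-1}$ is
\begin{align}\label{eq:tau}
\int_{\bbr^d}u\,\big(e^{i\langle u;\xi\rangle}-1\big)\,\nu_\alpha(du)
=i\int_{\bbr^d}u\,\sin\langle u;\xi\rangle\,\nu_\alpha(du)=i\nabla\psi_\alpha(\xi).
\end{align}
The semigroup $P^\alpha_t(f)(x)=\bbe f(x+t^{1/\alpha}X_\alpha)$ has symbol
$e^{-t\psi_\alpha}$, and its generator $\mathcal A_\alpha$ has symbol $-\psi_\alpha$. For
$a>0$, the potential
\begin{align}\label{eq:gamma}
(E-\mathcal A_\alpha)^{-a}=\frac1{\Gamma(a)}\int_0^{+\infty}e^{-t}t^{a-1}P^\alpha_t\,dt
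\end{align}
has symbol $(1+\psi_\alpha)^{-a}$. It is an average of translations, hence a contraction on
$L^p$, for vector-valued as well as for scalar functions.

For $\lambda\geq0$, let
$\mathcal R_\lambda:=D^{\alpha-1}\circ(\lambda E-\mathcal A_\alpha)^{-r_{\min}(\alpha)/2}$
be the operator with symbol $i\nabla\psi_\alpha/(\lambda+\psi_\alpha)^{1-1/\alpha}$.
Comparing symbols, for all $r\geq r_{\min}(\alpha)$,
\begin{align}\label{eq:factor}
D^{\alpha-1}\circ(E-\mathcal A_\alpha)^{-\frac r2}
=(E-\mathcal A_\alpha)^{-\frac{r-r_{\min}(\alpha)}2}\circ\mathcal R_1 .
\end{align}
Thus any $L^p$-bound for $\mathcal R_1$ holds, with the same constant, for every
$r\geq r_{\min}(\alpha)$. The next identity is the key to such bounds.

\begin{prop}\label{prop:symbol}
For all $\lambda\geq0$ and all $\xi\neq0$,
\begin{align}\label{eq:symbol}
\frac{\nabla\psi_\alpha(\xi)}{(\lambda+\psi_\alpha(\xi))^{1-\frac1\alpha}}
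=\kappa_\alpha\,\bbe\Big[X_\alpha\sign\big(\langle\xi;X_\alpha\rangle+\lambda^{\frac1\alpha}Y_\alpha\big)\Big].
\end{align}
\end{prop}

\begin{proof}
Let $Z_\xi=\langle\xi;X_\alpha\rangle+\lambda^{1/\alpha}Y_\alpha$. By independence,
$\bbe e^{itZ_\xi}=e^{-|t|^\alpha(\lambda+\psi_\alpha(\xi))}$, so $Z_\xi$ has the law of
$(\lambda+\psi_\alpha(\xi))^{1/\alpha}Y_\alpha$. In particular, $Z_\xi\neq0$ almost surely,
and
\begin{align*}
(\lambda+\psi_\alpha(\xi))^{\frac1\alpha}\,\bbe|Y_\alpha|=\bbe|Z_\xi|.
\end{align*}
The map $\xi\mapsto|Z_\xi|$ is Lipschitz with the integrable constant $\|X_\alpha\|$. At a
given $\xi\neq0$, it is almost surely differentiable, with gradient $X_\alpha\sign(Z_\xi)$.
By dominated convergence, we may differentiate under the expectation, and this gives
\eqref{eq:symbol}.
\end{proof}

\section{The Classical Cases}\label{sec:CC}
\noindent
The only tool from singular integrals that we need is the theorem of M.~Riesz \cite{R28}:
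for $p\in(1,+\infty)$, the Hilbert transform $H$, with symbol $-i\sign(\xi)$, is bounded on
$L^p(\bbr,dx)$. By Pichorides \cite{Pi72}, its norm is
\begin{align*}
C_p:=\cot\Big(\frac{\pi}{2p^*}\Big)\geq1,\qquad p^*:=\max\Big(p,\frac p{p-1}\Big).
\end{align*}
The norm is the same for real and for complex functions, because $H$ preserves real
functions and $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}w)|^pd\theta$ is a constant
multiple of $|w|^p$.

For $y\in\bbr^d$ and $b\in\bbr$, let $H_{y,b}$ be the operator with symbol
$i\sign(\langle\xi;y\rangle+b)$.

\begin{lem}\label{lem:hilbert}
For all $p\in(1,+\infty)$, all $y\in\bbr^d$, all $b\in\bbr$ and all
$f\in\mathcal S(\bbr^d)$, one has $\|H_{y,b}(f)\|_p\leq C_p\|f\|_p$.
\end{lem}

\begin{proof}
If $y=0$, the symbol is a constant of modulus at most one. If $y\neq0$, then $H_{y,0}$ acts
as $-H$ on each line of direction $y$, so its norm is at most $C_p$ by Fubini's theorem.
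Finally, with $\eta=by/\|y\|^2$, one has $\langle\xi;y\rangle+b=\langle\xi+\eta;y\rangle$,
that is, $H_{y,b}(f)=e^{-i\langle\eta;\cdot\rangle}H_{y,0}(e^{i\langle\eta;\cdot\rangle}f)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\alpha\in(1,2)$ and let $\mu_\alpha$ be a non-degenerate symmetric $\alpha$-stable law
on $\bbr^d$. Let $T$ be either $D^{\alpha-1}\circ(E-\mathcal A_\alpha)^{-r/2}$, with
$r\geq r_{\min}(\alpha)$, or the homogeneous transform $\mathcal R_0$. Then, for all
$p\in(1,+\infty)$ and all $f\in L^p(\bbr^d,dx)$,
\begin{align}\label{eq:main}
\big\|\,\|T(f)\|\,\big\|_p\leq\kappa_\alpha\,C_p
\left(\int_{\bbr^d}\|y\|\,\mu_\alpha(dy)\right)\|f\|_p .
\end{align}
\end{thm}

\begin{proof}
By \eqref{eq:factor}, it suffices to treat $T=\mathcal R_\lambda$, $\lambda\geq0$. Let
$f\in\mathcal S(\bbr^d)$. Multiply \eqref{eq:symbol} by
$i(2\pi)^{-d}\mathcal F(f)(\xi)e^{i\langle\xi;x\rangle}$ and integrate in $\xi$. Since
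$\|X_\alpha\|\,|\mathcal F(f)(\xi)|$ is jointly integrable, Fubini's theorem gives, for all
$x\in\bbr^d$,
\begin{align}\label{eq:rep}
\mathcal R_\lambda(f)(x)=\kappa_\alpha\,
\bbe\big[X_\alpha\,H_{X_\alpha,\lambda^{1/\alpha}Y_\alpha}(f)(x)\big].
\end{align}
By Minkowski's integral inequality and Lemma~\ref{lem:hilbert},
\begin{align*}
\big\|\,\|\mathcal R_\lambda(f)\|\,\big\|_p
\leq\kappa_\alpha\,\bbe\Big[\|X_\alpha\|\,\big\|H_{X_\alpha,\lambda^{1/\alpha}Y_\alpha}(f)\big\|_p\Big]
\leq\kappa_\alpha\,C_p\,\bbe\|X_\alpha\|\,\|f\|_p.\qquad\qedhere
\end{align*}
\end{proof}

By Lemma~\ref{lem:constants}, $\kappa_\alpha C_p\leq C_{\alpha,p,r}$ for all $\alpha$, $p$
and $r$, once the unspecified numerical factor in $C_{\alpha,p,r}$ is taken equal to $4$.
Hence \eqref{eq:main} contains \cite[Theorem 3.2]{AH20}, including the critical order and
the stated dependence on all the parameters.

Let us turn to the dimension-free estimates. As in \cite{P88} and \cite{AH20}, they follow
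by applying H\"older's inequality to the representation formula. We state them for real
functions; splitting a complex function into two parts costs at most a factor $2$. For
$q\in(1,\alpha)$, set
\begin{align*}
\gamma_\alpha(q):=\sup_{\|z\|=1}\big(\bbe|\langle z;X_\alpha\rangle|^q\big)^{\frac1q}
=\big(\bbe|Y_\alpha|^q\big)^{\frac1q}\sup_{\|z\|=1}\psi_\alpha(z)^{\frac1\alpha}.
\end{align*}

\begin{cor}\label{cor:holder}
Let $T$ be as in Theorem~\ref{thm:main}, let $p>\alpha/(\alpha-1)$ and let $q=p/(p-1)$.
Then, for all real $f\in L^p(\bbr^d,dx)$,
\begin{align*}
\big\|\,\|T(f)\|\,\big\|_p\leq\kappa_\alpha\,C_p\,\gamma_\alpha(q)\,\|f\|_p .
\end{align*}
\end{cor}

\begin{proof}
Again, let $T=\mathcal R_\lambda$. Its symbol is odd and purely imaginary, so
$\mathcal R_\lambda(f)(x)\in\bbr^d$. Pairing \eqref{eq:rep} with a unit vector and using
H\"older's inequality,
\begin{align*}
\|\mathcal R_\lambda(f)(x)\|^p\leq\kappa_\alpha^p\,\gamma_\alpha(q)^p\,
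\bbe\big|H_{X_\alpha,\lambda^{1/\alpha}Y_\alpha}(f)(x)\big|^p .
\end{align*}
Integrate in $x$ and apply Lemma~\ref{lem:hilbert}.
\end{proof}

For $T=\mathcal R_0$, this is \cite[Corollary 3.5]{AH20}, with the same constant. The
supremum of $\psi_\alpha^{1/\alpha}$ on the unit sphere equals $2^{-1/\alpha}$ when
$\psi_\alpha(\xi)=\|\xi\|^\alpha/2$, and $2^{-1/\alpha}d^{1/\alpha-1/2}$ when
$\psi_\alpha(\xi)=\sum_k|\xi_k|^\alpha/2$. This gives \cite[Corollaries 3.3 and 3.4]{AH20}.
In the first of these two cases, the restriction on $p$ can be removed. Let
$G=(G_1,\dots,G_d)$ be a standard Gaussian vector and let
$\gamma_2(q):=(\bbe|G_1|^q)^{1/q}$.

\begin{cor}\label{cor:rot}
Let $\psi_\alpha(\xi)=\|\xi\|^\alpha/2$, let $T$ be as in Theorem~\ref{thm:main}, let
$p\in(1,+\infty)$ and let $q=p/(p-1)$. Then, for all real $f\in L^p(\bbr^d,dx)$,
\begin{align*}
\big\|\,\|T(f)\|\,\big\|_p\leq\frac{\alpha}{2^{1/\alpha}}\sqrt{\frac\pi2}\;\gamma_2(q)\,C_p\,\|f\|_p .
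\end{align*}
\end{cor}

\begin{proof}
Let $W>0$ be such that $W^2$ is the one-sided stable variable with
$\bbe e^{-tW^2}=e^{-(2t)^{\alpha/2}/2}$, $t\geq0$, and take $W$, $G$ and $Y_\alpha$
independent. Then $WG\sim\mu_\alpha$ (see \cite[Section 2.5]{ST94}). Use \eqref{eq:rep}
with $X_\alpha=WG$, and apply H\"older's inequality in $G$ only:
\begin{align*}
\|\mathcal R_\lambda(f)(x)\|\leq\kappa_\alpha\,\gamma_2(q)\,
\bbe_{W,Y_\alpha}\Big[W\Big(\bbe_G\big|H_{WG,\lambda^{1/\alpha}Y_\alpha}(f)(x)\big|^p\Big)^{\frac1p}\Big].
\end{align*}
By Minkowski's inequality and Lemma~\ref{lem:hilbert}, the $L^p$-norm of the right-hand
side is at most $\kappa_\alpha\gamma_2(q)C_p(\bbe W)\|f\|_p$. It remains to note that
$\sqrt{2/\pi}\;\bbe W=\bbe|WG_1|=2^{-1/\alpha}\bbe|Y_\alpha|$.
\end{proof}

\begin{rem}\label{rem:sharp}
The proof of Theorem~\ref{thm:main} loses nothing on scalar components: for all $z\neq0$,
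the operator $\langle z;\mathcal R_1\rangle$ has norm exactly
$\alpha\,\psi_\alpha(z)^{1/\alpha}C_p$ on $L^p(\bbr^d,dx)$. This is the stable counterpart
of the theorem of \cite{IM96}. The upper bound follows from \eqref{eq:rep}, since
$\kappa_\alpha\bbe|\langle z;X_\alpha\rangle|=\alpha\,\psi_\alpha(z)^{1/\alpha}$. For the
lower bound, we use de Leeuw's theorem \cite{dL65}: restricting a bounded continuous symbol
to a line through the origin does not increase its multiplier norm. If $m$ is the symbol of
$\langle z;\mathcal R_1\rangle$, then, for all $t\in\bbr$,
\begin{align*}
m(ntz)=\frac{i\alpha\,\psi_\alpha(z)\,|nt|^{\alpha-1}\sign(t)}
{(1+\psi_\alpha(z)|nt|^\alpha)^{1-\frac1\alpha}}
\underset{n\to+\infty}{\longrightarrow}i\alpha\,\psi_\alpha(z)^{\frac1\alpha}\sign(t),
\end{align*}
and the convergence is bounded. Dilations preserve multiplier norms, so Fatou's lemma gives
the claim. In particular, the constant in \eqref{eq:main} is optimal for $d=1$ and
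$r=r_{\min}(\alpha)$. Moreover, \eqref{eq:AH} implies the theorem of M.~Riesz, so the one
tool used above is contained in the statement to be proved.
\end{rem}

\section{The Stable Cases}\label{sec:SC}
\noindent
The other theorem among the main results of \cite{AH20} concerns the Ornstein--Uhlenbeck
semigroup
\begin{align*}
P^{\nu_\alpha}_t(f)(x)=\bbe f(e^{-t}x+c_tX_\alpha),\qquad c_t=(1-e^{-\alpha t})^{\frac1\alpha},
\end{align*}
with generator $\mathcal L^\alpha$ and with potentials defined as in \eqref{eq:gamma}. It
involves no singular integral and is independent of Section~\ref{sec:CC}. We claim no
novelty here: the argument is that of \cite{AH20}, abridged by means of \eqref{eq:tau}.

\begin{thm}[{\cite[Theorem 4.1]{AH20}}]\label{thm:OU}
Let $r>r_{\min}(\alpha)$, let $p>\alpha/(\alpha-1)$ and let $q=p/(p-1)$. Then, for all real
$f\in L^p(\mu_\alpha)$,
\begin{align*}
\big\|\,\|D^{\alpha-1}\circ(E-\mathcal L^\alpha)^{-\frac r2}(f)\|\,\big\|_{L^p(\mu_\alpha)}
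\leq\frac{\gamma_\alpha(q)}{\Gamma(\frac r2)}
\left(\int_0^{+\infty}\frac{e^{-\alpha t}\,t^{\frac r2-1}}{c_t^{\alpha-1}}\,dt\right)
\|f\|_{L^p(\mu_\alpha)} .
\end{align*}
\end{thm}

\begin{proof}
Differentiating the characteristic function gives
$i\nabla\psi_\alpha(\eta)e^{-\psi_\alpha(\eta)}=\bbe[X_\alpha e^{i\langle\eta;X_\alpha\rangle}]$.
Take $\eta=c_t\xi$, and use \eqref{eq:tau} together with
$\nabla\psi_\alpha(e^{-t}\xi)=(e^{-t}/c_t)^{\alpha-1}\nabla\psi_\alpha(\eta)$. This yields
\begin{align*}
D^{\alpha-1}(P^{\nu_\alpha}_t(f))(x)=(e^{-t}/c_t)^{\alpha-1}\,
\bbe\big[X_\alpha f(e^{-t}x+c_tX_\alpha)\big]
\end{align*}
for $f=e^{i\langle\xi;\cdot\rangle}$, hence for $f\in\mathcal S(\bbr^d)$ by Fourier
inversion. For real $f$, H\"older's inequality bounds the norm of the expectation by
$\gamma_\alpha(q)\,(P^{\nu_\alpha}_t(|f|^p)(x))^{1/p}$. Since
$e^{-\alpha t}+c_t^\alpha=1$, the measure $\mu_\alpha$ is invariant, and so
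\begin{align*}
\big\|\,\|D^{\alpha-1}(P^{\nu_\alpha}_t(f))\|\,\big\|_{L^p(\mu_\alpha)}
\leq(e^{-t}/c_t)^{\alpha-1}\gamma_\alpha(q)\,\|f\|_{L^p(\mu_\alpha)} .
\end{align*}
Now integrate against $e^{-t}t^{r/2-1}dt/\Gamma(r/2)$. The operator $D^{\alpha-1}$ commutes
with this integral, because $P^{\nu_\alpha}_t(f)$ and its gradient are bounded uniformly in
$t$.
\end{proof}

\section{Appendix}
\noindent
The two computations below serve only to make the constant explicit and to compare it with
that of \cite{AH20}.

\begin{lem}\label{lem:mean}
For all $\alpha\in(1,2)$, one has $\bbe|Y_\alpha|=\frac2\pi\,\Gamma(1-\frac1\alpha)$.
\end{lem}

\begin{proof}
From $|y|=\frac2\pi\int_0^{+\infty}(1-\cos(ty))\,t^{-2}dt$, Tonelli's theorem and an
integration by parts,
\begin{align*}
\frac\pi2\,\bbe|Y_\alpha|=\int_0^{+\infty}\frac{1-e^{-t^\alpha}}{t^2}\,dt
=\int_0^{+\infty}\alpha\,t^{\alpha-2}e^{-t^\alpha}dt=\Gamma\Big(1-\frac1\alpha\Big).
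\qquad\qedhere
\end{align*}
\end{proof}

With $a=(r-r_{\min}(\alpha))/2\geq0$, the constant of \cite[Theorem 3.2]{AH20} reads
\begin{align}\label{eq:AHconstant}
C_{\alpha,p,r}=\frac{C}{2\Gamma(\frac r2)}\max\Big(p,\frac1{p-1}\Big)
\max\Big(\alpha a\Gamma(a)+\alpha\Gamma(a+1),\ \sup_{\xi\in\bbr}|\rho_{\alpha,r}(\xi)|\Big).
\end{align}
Here $C$ is an unspecified numerical constant, $a\Gamma(a)$ is understood as $1$ when
$a=0$, and $\rho_{\alpha,r}$ is an oscillatory integral whose value plays no role below.

\begin{lem}\label{lem:constants}
If $C\geq4$, then $\kappa_\alpha C_p\leq C_{\alpha,p,r}$ for all $\alpha\in(1,2)$, all
$p\in(1,+\infty)$ and all $r\geq r_{\min}(\alpha)$.
\end{lem}

\begin{proof}
Let $s=1-1/\alpha$, so that $r/2=a+s$, and let $M=\max(p,1/(p-1))$. Since
$C_p\leq2p^*/\pi\leq4M/\pi$, \eqref{eq:kappa} gives
$\kappa_\alpha C_p\leq2\alpha M/\Gamma(s)$. By the log-convexity of $\Gamma$, the ratio
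$\Gamma(a+1)/\Gamma(a+s)$ is non-decreasing in $a$. Therefore,
\begin{align*}
C_{\alpha,p,r}\geq2\alpha M\,\frac{\Gamma(a+1)}{\Gamma(a+s)}\geq\frac{2\alpha M}{\Gamma(s)}.
\qquad\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH20} B.~Arras and C.~Houdr\'e. On some operators associated with non-degenerate
symmetric $\alpha$-stable probability measures. arXiv:2005.06347, 2020.

\bibitem{AH25} B.~Arras and C.~Houdr\'e. Around the Sobolev inequalities for the stable
heat semigroups. arXiv:2507.22788, 2025.

\bibitem{BB07} R.~Ba\~nuelos and K.~Bogdan. L\'evy processes and Fourier multipliers.
\emph{J. Funct. Anal.} 250, 197--213, 2007.

\bibitem{BDK66} J.~Bretagnolle, D.~Dacunha-Castelle and J.-L.~Krivine. Lois stables et
espaces $L^p$. \emph{Ann. Inst. H. Poincar\'e Sect. B} 2, 231--259, 1966.

\bibitem{CZ56} A.~P.~Calder\'on and A.~Zygmund. On singular integrals.
\emph{Amer. J. Math.} 78, 289--309, 1956.

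\bibitem{dL65} K.~de Leeuw. On $L_p$ multipliers. \emph{Ann. of Math.} 81, 364--379, 1965.

\bibitem{D01} J.~Duoandikoetxea. \emph{Fourier Analysis}. Graduate Studies in Mathematics
29, American Mathematical Society, 2001.

\bibitem{DRF85} J.~Duoandikoetxea and J.~L.~Rubio de Francia. Estimations ind\'ependantes
de la dimension pour les transform\'ees de Riesz. \emph{C. R. Acad. Sci. Paris S\'er. I}
300, 193--196, 1985.

\bibitem{IM96} T.~Iwaniec and G.~Martin. Riesz transforms and related singular integrals.
\emph{J. Reine Angew. Math.} 473, 25--57, 1996.

\bibitem{JMP18} M.~Junge, T.~Mei and J.~Parcet. Noncommutative Riesz transforms --
dimension free bounds and Fourier multipliers. \emph{J. Eur. Math. Soc.} 20, 529--595, 2018.

\bibitem{Mo07} I.~Molchanov. Convex and star-shaped sets associated with multivariate
stable distributions. arXiv:0707.0221, 2007.

\bibitem{Pi72} S.~K.~Pichorides. On the best values of the constants in the theorems of
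M.~Riesz, Zygmund and Kolmogorov. \emph{Studia Math.} 44, 165--179, 1972.

\bibitem{P88} G.~Pisier. Riesz transforms: a simpler analytic proof of P.~A.~Meyer's
inequality. \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321,
485--501, Springer, 1988.

\bibitem{R28} M.~Riesz. Sur les fonctions conjugu\'ees. \emph{Math. Z.} 27, 218--244, 1928.

\bibitem{ST94} G.~Samorodnitsky and M.~S.~Taqqu. \emph{Stable Non-Gaussian Random
Processes}. Chapman \& Hall, 1994.

\bibitem{St83} E.~M.~Stein. Some results in harmonic analysis in $\bbr^n$, for
$n\to\infty$. \emph{Bull. Amer. Math. Soc.} 9, 71--73, 1983.
\end{thebibliography}
\end{document}
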